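# The sharp Gevrey threshold and an extended lifespan for the quadratic $h$-model of water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Granero-Belinchón, Shkoller and Wilkening proved that the quadratic $h$-model of deep-water gravity waves has analytic solutions for times of order $1/\varepsilon$, where $\varepsilon$ is the size of the data. We prove that the model is locally well-posed in the Gevrey class $G^\sigma$, $\sigma\ge1$, if and only if $\sigma\le2$. For $\sigma<2$ we extend the lifespan to $\varepsilon^{-1}\log(1/\varepsilon)$, with an $O(\varepsilon^3t)$ error estimate against the Euler equations. We also prove norm inflation at the zero solution in every subcritical Sobolev space, which answers a question of those authors in the negative.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}k$, and let $\Lambda=H\partial_x$. The quadratic $h$-model, with gravity normalized to $1$ by rescaling time, is
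$$
h_{tt}+\Lambda h=-\Lambda\big((Hh_t)^2\big)+\Lambda(h\Lambda h)+\partial_x(hh_x).\tag{1}
$$
It was derived by Akers and Milewski [1] and by Cheng, Granero-Belinchón, Shkoller and Wilkening [7].

### Previous results

To my knowledge, the best existence result for (1) is [7, Theorem 3]. It states that trigonometric polynomial data of size $\varepsilon$ give a unique analytic solution for a time of order $1/\varepsilon$. A remark there indicates the extension to analytic data. Theorem 6 of [7] states an $O(\varepsilon^3)$ error bound against the Euler equations, without tracking the dependence on time. Section 6 of [7] asks whether (1) is well-posed in Sobolev spaces when $h_t<0$ initially.

Later well-posedness results in Sobolev spaces concern modified equations, with viscosity [11] or with odd viscosity and capillarity [10, 16]. For the related Craig–Sulem truncations, Ambrose, Bona and Nicholls [2] and Duchêne and Melinand [9] gave evidence of ill-posedness through toy models and numerics.

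### Notation

The mean of a solution of (1) is affine in $t$. Since $\Lambda^2+\partial_x^2=0$, equation (1) is invariant under
$$
h\mapsto h+c_0+c_1t.\tag{2}
$$
We may therefore take $h$ to have mean zero. Put $u=-Hh_t$ and $U=(h,u)$. All pairs below have mean zero, and all solutions are smooth. Solutions of (1) are real.

For a weight $\varphi:\mathbb Z\to\mathbb R$, set
$$
|\widehat U(k)|^2=|k||\hat h(k)|^2+|\hat u(k)|^2,\qquad
\|U\|_{\varphi,s}^2=\sum_{k\ne0}|k|^{2s}e^{2\varphi(k)}|\widehat U(k)|^2,
$$
with inner product $\langle\cdot,\cdot\rangle_{\varphi,s}$.

For $\varphi=0$ we write $\|U\|_s$ and call the space $\mathcal H^s$. It corresponds to $(h,h_t)\in H^{s+1/2}\times H^s$, and $s=1$ is the scaling-critical index.

For $\varphi=\lambda|k|^{1/\sigma}$ we write $\|U\|_{\sigma,\lambda,s}$. The class $G^\sigma$ consists of the pairs for which this norm is finite for some $\lambda>0$. Thus $G^1$ is the analytic class.

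### New results

**Theorem 1 (well-posedness up to $G^2$).** There is an absolute constant $C_0$ with the following property. Let $1\le\sigma\le2$, let $\lambda,M>0$, and let $\|U_0\|_{\sigma,\lambda,3}\le M$. Then (1) has a solution with $U(0)=U_0$ and
$$
\|U(t)\|_{\sigma,\lambda/2,3}\le M\qquad\text{for }0\le t\le\frac{\lambda}{4C_0(1+\lambda)M}.
$$
It is unique among solutions bounded in $\|\cdot\|_{2,\lambda',3}$ for some $\lambda'>0$. The solutions with two such data satisfy
$$
\|U(t)-U'(t)\|_{\sigma,\lambda/2,0}\le\|U_0-U_0'\|_{\sigma,\lambda,0}.
$$

**Theorem 2 (extended lifespan and accuracy).** Let $1\le\sigma<2$ and $\lambda>0$. There are $c,C,\varepsilon_0>0$ such that, if $\|U_0\|_{\sigma,\lambda,5}\le\varepsilon\le\varepsilon_0$, the solution exists in $G^\sigma$ and satisfies $\|U(t)\|_3\le2\varepsilon$ for
$$
0\le t\le T_\varepsilon=c\,\varepsilon^{-1}\log(1/\varepsilon).
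$$
Let $\eta$ be the surface elevation of the irrotational deep-water Euler solution with $(\eta,\eta_t)=(h,h_t)$ at $t=0$. On the same interval,
$$
\|h-\eta\|_{H^{3/2}}+\|h_t-\eta_t\|_{H^1}\le C\varepsilon^3t.
$$

**Theorem 3 (ill-posedness beyond $G^2$).**

(a) Let $\sigma>2$. There are trigonometric polynomial data $U_0$, with $\|U_0\|_{1,4,3}$ arbitrarily small, whose solution $U$ has the following property. For all large integers $N$ there are times $t_N\to0$ and solutions $U^N$ on $[0,t_N]$, analytic in $x$ and with trigonometric polynomial data, such that
$$
\|U^N(0)-U_0\|_{\sigma,\lambda,0}\to0\quad\text{for every }\lambda>0,
$$
$$
\|U^N(t_N)-U(t_N)\|_s\ge c_sN^{s-1}\quad\text{for every }s\ge0,
$$
where $c_s>0$ is independent of $N$.

(b) There are times $t_p\to0$ and solutions $U^{(p)}$ on $[0,t_p]$, analytic in $x$, such that
$$
\|U^{(p)}(0)\|_{\sigma,\lambda,0}\to0\ \text{ for all }\sigma>2,\ \lambda>0,
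\qquad
\|U^{(p)}(t_p)\|_s\to\infty\ \text{ for all }s>1.
$$

Thus, for any $T>0$ and $s>1$, the analytic flow has no extension that is continuous at $0$ from $G^\sigma$ ($\sigma>2$), $C^\infty$, or any Sobolev space into $C([0,T];\mathcal H^s)$. In particular, the range of $\sigma$ in Theorem 1 is optimal. By (2), we may subtract $t$ from the solutions in (b) and so arrange that $h_t<0$ initially. This answers the question of [7] negatively.

We do not claim that the logarithm in Theorem 2 is optimal, and we do not treat the cubic model of [7].

### Method

The following formal observation guides the proofs. At a large frequency $\xi>0$, the linearization of (1) has dispersion relation
$$
(\tau+u\xi)^2=u^2\xi^2+a\xi,\qquad a=1-\Lambda h-ih_x.
$$
The growth rate is $O(\sqrt\xi)$, and it has this size where $u=0$ and $h_x\ne0$. We construct small solutions for which $u$ vanishes to high order in time at such a point.

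The index $2$ is familiar from hyperbolic equations with double characteristics [6]. Energy estimates with a decreasing radius are classical; see [15]. Section 4 uses Shatah's normal form method [19].

Section 5 expands the solution in powers of the perturbation, following Grenier [12]; convergent versions appear in [13, 5]. For other nonlinear Hadamard instability results see [17, 14, 18]. Our argument does not need matching upper and lower bounds on the linear growth rate. Instead, we maximize over the first few terms of the expansion.

## 2. The energy estimate

Since $H\Lambda=-\partial_x$, equation (1) is equivalent to
$$
h_t=Hu,\qquad u_t=-h_x-\partial_x(u^2)+\partial_xK(h,h),
$$
where $K(f,g)=f\Lambda g-H(fg_x)$. We write this as
$$
U_t=LU+Q(U,U),\tag{3}
$$
with
$$
LU=(Hu,-h_x),\qquad
Q(U,U')=\Big(0,\ -\partial_x(uu')+\tfrac12\partial_x\big[K(h,h')+K(h',h)\big]\Big).
$$
The operator $L$ is skew-adjoint for all our inner products, and $L^2=-\Lambda$. We extend $Q$ complex bilinearly.

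For $k\ne0$,
$$
\widehat{K(f,g)}(k)=2\sum_{\substack{\ell+m=k\\ km<0}}|m|\hat f(\ell)\hat g(m),
\qquad\text{and in this sum }|\ell|=|k|+|m|.\tag{4}
$$
In particular $|m|\le|\ell|^{1/2}|m|^{1/2}$ in this sum, so
$$
|\widehat{Q(U,U')}(k)|\le3|k|\sum_{\ell+m=k}|\widehat U(\ell)||\widehat{U'}(m)|.\tag{5}
$$
Let $\theta=1/\sigma$. For $\varphi=\lambda|k|^\theta$ with $\lambda\ge0$, and for $s\ge0$, Young's inequality gives
$$
\|Q(U,U')\|_{\varphi,s}\le C_s\big(\|U\|_{\varphi,1}\|U'\|_{\varphi,s+1}+\|U\|_{\varphi,s+1}\|U'\|_{\varphi,1}\big).\tag{6}
$$
For real $U$, the energy estimate loses less than a full derivative.

**Lemma 4.** Let $\theta=1/\sigma\in[\frac12,1]$ and $\lambda\ge0$. Suppose that either $\varphi=\lambda|k|^\theta$, or $\theta=1$ and $\varphi$ is any $\lambda$-Lipschitz function. Let $U$ be real. There is an absolute constant $C_0$ such that
$$
|\operatorname{Re}\langle Q(U,V),V\rangle_{\varphi,s}|
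\le C_0\|U\|_{\sigma,\lambda,3}\sum_{k\ne0}\big(|k|^{1/2}+\lambda|k|^\theta\big)|k|^{2s}e^{2\varphi(k)}|\widehat V(k)|^2\tag{7}
$$
in each of the following cases:

1. $s=0$ and $V$ is any complex pair;
2. $s\in\{3,5\}$, $V=U$ and $\varphi=\lambda|k|^\theta$.

*Proof.* We use Young's inequality together with
$$
\sum_\ell|\ell|^{3/2}e^{\lambda|\ell|^\theta}|\widehat U(\ell)|\le C\|U\|_{\sigma,\lambda,3}.
$$
For nonzero integers with $k=\ell+m$, both kinds of weight satisfy
$$
|\varphi(k)-\varphi(m)|\le\lambda\min\big(|\ell|^\theta,\ |\ell||m|^{\theta-1}\big).
$$
As $|m|\le2|k||\ell|$, it follows that $e^{\varphi(k)}\le e^{\lambda|\ell|^\theta}e^{\varphi(m)}$ and
$$
|m|\,|e^{\varphi(k)}-e^{\varphi(m)}|
\le2\lambda|\ell|^{3/2}e^{\lambda|\ell|^\theta}\,|k|^{\theta/2}|m|^{\theta/2}e^{\varphi(m)}.\tag{8}
$$

*Case 1.* Let $V=(f,v)$, and let $E$ be the Fourier multiplier with symbol $e^{\varphi}$. Write $\partial_x(uv)=u_xv+uv_x$. The term $u_xv$ contributes at most $C\|U\|_{\sigma,\lambda,3}\|V\|_{\varphi,0}^2$. Since $u$ is real,
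$$
\operatorname{Re}\langle E(uv_x),Ev\rangle_{L^2}
=-\tfrac12\langle u_xEv,Ev\rangle_{L^2}+\operatorname{Re}\langle[E,u]v_x,Ev\rangle_{L^2}.
$$
The first term has the same bound. By (8), the second is at most $C\lambda\|U\|_{\sigma,\lambda,3}\|V\|_{\varphi,\theta/2}^2$.

For $\partial_xK(f,h)$, use (4) and $|k|\le|\ell|^{3/4}|k|^{1/4}$. Since $|\ell|^{3/4}|\hat f(\ell)|\le|\ell|^{1/4}|\widehat V(\ell)|$, the contribution is at most $C\|U\|_{\sigma,\lambda,3}\|V\|_{\varphi,1/4}^2$.

For $\partial_xK(h,f)$, use (4) and $|k||m|\le|\ell|^{3/2}|m|^{1/2}$. The contribution is at most $C\|U\|_{\sigma,\lambda,3}\|V\|_{\varphi,0}^2$.

*Case 2.* Write $\Lambda^s\partial_x(u^2)=2u\partial_x\Lambda^su+2[\Lambda^s,u]u_x$. The first term was treated above, with $v=\Lambda^su$. The second contributes at most $C\|U\|_{\sigma,\lambda,3}\|U\|_{\varphi,s}^2$, because
$$
|m|\,\big||k|^s-|m|^s\big|\le C\big(|\ell||m|^s+|\ell|^s|m|\big).
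$$
For $\partial_xK(h,h)$, use $|k|^{2s+1}\le|\ell|^{s+3/4}|k|^{s+1/4}$ in (4). This gives the bound $C\|U\|_{\sigma,\lambda,3}\|U\|_{\varphi,s+1/4}^2$. ∎

## 3. Proof of Theorem 1

Let $P_d$ be the projection onto frequencies $|k|\le d$. Consider the Galerkin system
$$
U_t=LU+P_dQ(U,U),\qquad U(0)=P_dU_0.\tag{9}
$$
Put $\lambda(t)=\lambda-2C_0(1+\lambda)Mt$. This is at least $\lambda/2$ on the stated interval. Since $|k|^{1/2}\le|k|^\theta$, Lemma 4 gives
$$
\frac12\frac d{dt}\|U\|_{\sigma,\lambda(t),3}^2
\le C_0(1+\lambda)\big(\|U\|_{\sigma,\lambda(t),3}-2M\big)\|U\|_{\sigma,\lambda(t),3+\theta/2}^2.
$$
Hence $\|U\|_{\sigma,\lambda(t),3}\le M$ on the whole interval.

The Galerkin solutions and their time derivatives are therefore bounded in every $\mathcal H^s$, uniformly in $d$. By the Arzelà–Ascoli theorem, a subsequence converges to a smooth solution of (3) with the same bound.

The difference $V=U-U'$ of two Galerkin solutions satisfies $V_t=LV+P_dQ(U+U',V)$, and $\|U+U'\|_{\sigma,\lambda(t),3}\le2M$. By Lemma 4, $\|V\|_{\sigma,\lambda(t),0}$ is nonincreasing. Passing to the limit gives the Lipschitz estimate.

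Finally, suppose that two solutions of (3) with the same data are bounded by $M'$ in $\|\cdot\|_{2,\lambda',3}$. Apply the same difference estimate with $\sigma=2$ and initial radius $\lambda'/2$. The solutions agree on an interval whose length depends only on $\lambda'$ and $M'$. Repeating the argument proves uniqueness. ∎

## 4. Proof of Theorem 2

### Normal form

On the $k$-th Fourier mode, $L$ has eigenvalues $\pm i|k|^{1/2}$ with orthogonal eigenspaces. If $k=\ell+m$ and all three integers are nonzero, their moduli are $p,q,p+q$ in some order, with $1\le p\le q$. Therefore
$$
\big|\pm|\ell|^{1/2}\pm|m|^{1/2}\pm|k|^{1/2}\big|\ge\sqrt p+\sqrt q-\sqrt{p+q}\ge\tfrac12.
$$

Decompose the two inputs and the output of $Q$ into these eigenspaces, with signs $\iota_1,\iota_2,\iota_0$ respectively. Divide each component by $i(\iota_1|\ell|^{1/2}+\iota_2|m|^{1/2}-\iota_0|k|^{1/2})$. This defines a symmetric bilinear operator $B$ with
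$$
2B(LU,U)-LB(U,U)=Q(U,U).
$$
It satisfies (5) and (6) with larger constants.

If $U_t=LU+Q(U,U)+R$, then $Z=U-B(U,U)$ satisfies
$$
Z_t=LZ+R-2B\big(Q(U,U)+R,\,U\big).\tag{10}
$$
The same holds with $Q,B$ replaced by $P_dQ,P_dB$.

### Lifespan

It suffices to bound the solutions of (9) uniformly in $d$. Set
$$
\lambda(t)=\lambda e^{-4C_0\varepsilon t},\qquad c=\frac{2\theta-1}{144\,C_0}>0.
$$
Suppose that $\|U\|_{\sigma,\lambda(t),3}\le2\varepsilon$ on $[0,T']$, where $T'\le T_\varepsilon$. By Lemma 4,
$$
\frac12\frac d{dt}\|U\|_{\sigma,\lambda(t),5}^2
\le2C_0\varepsilon\sum_k\big(|k|^{1/2}-\lambda(t)|k|^\theta\big)|k|^{10}e^{2\lambda(t)|k|^\theta}|\widehat U(k)|^2.
$$
A summand can be positive only if
$$
|k|^{9/2}\le\lambda(t)^{-9/(2\theta-1)}\le C\varepsilon^{-1/4}.
$$
The right side is thus at most $C\varepsilon^{3/4}\|U\|_{\sigma,\lambda(t),3}^2\le C\varepsilon^{11/4}$. For small $\varepsilon$ we obtain
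$$
\|U(t)\|_{\sigma,\lambda(t),5}^2\le\varepsilon^2+C\varepsilon^{11/4}T_\varepsilon\le\varepsilon^{3/2}.
$$

Now apply Duhamel's formula to (10) with $R=0$. The group $e^{tL}$ is unitary and $\lambda(t)$ decreases, so (6) yields
$$
\|U(t)\|_{\sigma,\lambda(t),3}\le\varepsilon+C\varepsilon^{3/2}+C\varepsilon^{9/4}T_\varepsilon\le\tfrac32\varepsilon.
$$
By continuity the bound holds up to $T_\varepsilon$. We pass to the limit as in Section 3.

### Comparison with the Euler equations

In the Zakharov–Craig–Sulem formulation, these equations are
$$
\eta_t=G(\eta)\psi,\qquad
\psi_t=-\eta-\frac{\psi_x^2}2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)},
$$
where $G(\eta)$ is the Dirichlet–Neumann operator. We use two published results.

* For $s\in\mathbb N+\frac12$ with $s\ge\frac72$, the map $\eta\mapsto G(\eta)\in\mathcal L(H^s,H^{s-1})$ is analytic near $0\in H^s$ [4, Theorem 1.2]. Its expansion [8] begins
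$$G(\eta)\psi=\Lambda\psi-\partial_x(\eta\psi_x)-\Lambda(\eta\Lambda\psi)+\cdots.$$
* Let $s$ be large, and let $\eta_0$ have mean zero. Suppose that $\eta_0,\psi_0$ in $H^{s+1/2}$, and the trace of the initial velocity in $H^s$, have sufficiently small size $\varepsilon$. Then the solution exists for $|t|\le c'\varepsilon^{-3}$, with $\|\eta\|_{H^s}+\|\psi\|_{H^s}\le C\varepsilon$ [3, Theorem 1.2].

Our data are $O(\varepsilon)$ in any fixed Sobolev space. By the first result, $G(\eta_0)$ is invertible on mean-zero functions. Hence $\psi_0=G(\eta_0)^{-1}h_t(0)$ and the initial velocity trace are also $O(\varepsilon)$. The second result then applies on $[0,T_\varepsilon]$.

Differentiate the expansion of $\eta_t$ in time. In the quadratic terms, substitute $\Lambda\psi=\eta_t+O(\varepsilon^2)$, $\psi_x=-H\eta_t+O(\varepsilon^2)$ and $\psi_t=-\eta+O(\varepsilon^2)$. This gives
$$
\begin{aligned}
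\eta_{tt}+\Lambda\eta={}&\tfrac12\Lambda\big(\eta_t^2-(H\eta_t)^2\big)+\partial_x(\eta_tH\eta_t)-\Lambda(\eta_t^2)\\
&+\partial_x(\eta\eta_x)+\Lambda(\eta\Lambda\eta)+O_{H^2}(\varepsilon^3).
\end{aligned}
$$
By Tricomi's identity $\partial_x(fHf)=\frac12\Lambda(f^2-(Hf)^2)$, the first three terms on the right sum to $-\Lambda((H\eta_t)^2)$. So $\tilde U=(\eta,-H\eta_t)$ solves (3) up to a remainder $R$, with $\|R\|_2\le C\varepsilon^3$ and $\|\tilde U\|_3\le C\varepsilon$.

Duhamel's formula for (3) gives $\|U-\tilde U\|_2\le C\varepsilon^2t$. For (10) it gives $\|Z-\tilde Z\|_1\le C\varepsilon^3t$. Since
$$
U-\tilde U=Z-\tilde Z+B(U-\tilde U,U+\tilde U),
$$
we conclude that $\|U-\tilde U\|_1\le C\varepsilon^3t$. ∎

## 5. Proof of Theorem 3

### 5.1 Taylor coefficients of the flow

**Lemma 5.** There is $\varepsilon_*>0$ with the following property. If $U_0$ is real and $\|U_0\|_{1,4,3}\le\varepsilon_*$, its solution exists on $[0,1]$ and $\|U(t)\|_{1,2,3}\le1$.

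Moreover, let $N$ be large, and let $W$ be a complex pair with frequencies in $\{\pm N\}$ and $\|W\|_0\le1$. Then there are $V_1,V_2,\dots$ on $[0,1]$ solving
$$
\partial_tV_j=LV_j+2Q(U,V_j)+\sum_{p=1}^{j-1}Q(V_p,V_{j-p}),\tag{11}
$$
with $V_1(0)=W$, $V_j(0)=0$ for $j\ge2$, and
$$
\|V_j(t)\|_{1,2,3}\le e^{5jN}.\tag{12}
$$
They are real if $W$ is real.

*Proof.* By (6) with $s=5/2$, complex solutions of (9) satisfy
$$
\frac12\frac d{dt}\|U\|_{1,4-2t,3}^2\le\big(C\|U\|_{1,4-2t,3}-2\big)\|U\|_{1,4-2t,7/2}^2.
$$
Take $\varepsilon_*$ small. Complex data with $\|\cdot\|_{1,4,3}\le2\varepsilon_*$ then give Galerkin solutions on $[0,1]$ with $\|\cdot\|_{1,2,3}\le1$.

For large $N$, this applies to $U_0+zW$ whenever $|z|\le e^{-5N}$. These Galerkin solutions are holomorphic in $z$. Their Taylor coefficients solve the Galerkin version of (11), and satisfy (12) by Cauchy's estimate. Let $d\to\infty$ along a diagonal subsequence. ∎

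The uniqueness argument of Section 3 also applies to the linear equation for $V_1$. Hence $V_1$ depends linearly on $W$.

### 5.2 The background solution

**Lemma 6.** For every $n\ge1$ there are arbitrarily small real trigonometric polynomials $h_0$, of degree at most $n+1$, such that the solution with data $(h_0,0)$ satisfies
$$
h_0'(0)\ne0,\qquad u(t,0)=O(t^{2n+1}).
$$

*Proof.* By the Vandermonde determinant, there are real $c_1,\dots,c_{n+1}$ with
$$
\sum_jc_j=1,\qquad\sum_jj^qc_j=0\quad(1\le q\le n).
$$
Put
$$
\chi=\cos x+\sum_{j=1}^{n+1}c_j\sin jx,\qquad h_0=\alpha\chi+\sum_{j=1}^nb_j\sin jx.
$$
Equation (3) is invariant under $(h,u)(t)\mapsto(h,-u)(-t)$. Hence all even time derivatives of $u$ vanish at $t=0$.

The odd derivatives $\Phi_q=\partial_t^{2q-1}u(0,0)$, $1\le q\le n$, are computed recursively from (3). They are polynomials in $(\alpha,b)$ without constant term, and their linear parts are
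$$
-\big((-\Lambda)^{q-1}\partial_xh_0\big)(0)=(-1)^q\sum_{j=1}^nj^qb_j.
$$
This linear map is independent of $\alpha$ and invertible in $b$. The implicit function theorem gives $b(\alpha)=O(\alpha^2)$ with $\Phi_1=\dots=\Phi_n=0$. Thus $u(t,0)=O(t^{2n+1})$.

The equation $\Phi_1=0$ reads $h_0'(0)=\partial_xK(h_0,h_0)(0)$. If $f$ and $g$ have the same parity, then $K(f,g)$ is even. By (4), modulo constants,
$$
K(\cos x,\sin jx)=0,\qquad K(\sin jx,\cos x)=\sin(j-1)x.
$$
Therefore $\partial_xK(\chi,\chi)(0)=\sum_j(j-1)c_j=-1$. It follows that $h_0'(0)=-\alpha^2+O(\alpha^3)$, which is nonzero for small $\alpha\ne0$. ∎

Given $\sigma>2$, fix $n$ with $\frac12-\frac1n>\frac1\sigma$. Fix a solution $U$ from Lemma 6 with $\|U_0\|_{1,4,3}\le\varepsilon_*$. Set
$$
\mu=\sqrt N,\qquad T=N^{-1/n},\qquad S=\mu T=N^{1/2-1/n}.
$$
Below, $N$ is large. Constants may depend on $U$ but not on $N$, and $o(\cdot)$ refers to $N\to\infty$, uniformly for $t\in[0,T]$. Note that $T\to0$ and $\log N=o(S)$.

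### 5.3 Linear growth

**Proposition 7.** There is $\gamma>0$ such that, for all large $N$, some real $W$ as in Lemma 5 gives $\|V_1(T)\|_0\ge e^{2\gamma S}$.

*Proof.* Let
$$
a=1-\Lambda h-ih_x,\qquad a_0=a(0,0),\qquad
\mathsf M=\begin{pmatrix}0&-i\\-ia_0&0\end{pmatrix}.
$$
The eigenvalues $\pm\nu$ of $\mathsf M$ satisfy $\nu^2=-a_0$. Since $h_0'(0)\ne0$, this number is not real. We may therefore write $\operatorname{Re}\nu=5\gamma$ with $\gamma>0$.

Let $w=(w_1,w_2)$ and $w'$ be unit eigenvectors for $\nu$ and $-\nu$. Let $V=(f,v)$ be the solution $V_1$ with the complex data $e^{iNx}(w_1/\mu,w_2)$.

**Step 1: frequency localization.** For $1/\mu\le\lambda\le1$,
$$
|k|^{1/2}+\lambda|k|\le2\lambda\big(N+|k-N|\big).
$$
Apply Lemma 4 with $\varphi=\lambda(1-4C_0t)|k-N|$. The time derivative of the weight absorbs the term $|k-N|$, leaving
$$
\frac12\frac d{dt}\|V\|_{\varphi,0}^2\le4C_0\lambda N\|V\|_{\varphi,0}^2.
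$$
The initial norm is $1$, and $4C_0T\le\frac12$. Thus
$$
|\widehat V(t,k)|\le\exp\Big(\lambda\big(4C_0NT-\tfrac12|k-N|\big)\Big)
\qquad(0\le t\le T,\ \ 1/\mu\le\lambda\le1).\tag{13}
$$

**Step 2: reduction to a differential system.** The linearized equation can be written exactly as
$$
f_t=-iv+r_1,\qquad v_t=-\partial_x(af)-2\partial_x(uv)+r_2,
$$
where
$$
r_1=(H+i)v,\qquad r_2=\partial_x\big[h\,(H+i)f_x-(H+i)(fh_x+hf_x)\big].
$$
Use (13) with $\lambda=1$ and the bound $\|U\|_{1,2,3}\le1$. The Fourier coefficients of $v$, $f_x$, $fh_x$ and $hf_x$ are all at most $Ce^{N/12-|k-N|/3}$. Since $H+i$ annihilates positive frequencies,
$$
|\hat r_1(k)|+|\hat r_2(k)|\le Ce^{-N/4-|k|/4}.\tag{14}
$$
Set $X=(X_1,X_2)=e^{-iNx}(\mu f,v)$. Then
$$
\begin{aligned}
\partial_tX_1&=-i\mu X_2+\mu e^{-iNx}r_1,\\
\partial_tX_2&=-i\mu aX_1-\mu^{-1}\partial_x(aX_1)-2iNuX_2-2\partial_x(uX_2)+e^{-iNx}r_2.
\end{aligned}\tag{15}
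$$

**Step 3: localization at $x=0$.** For an analytic function $F$, define
$$
|F|_\rho=\sum_{q\ge0}\frac{|\partial_x^qF(0)|}{q!}\rho^q.
$$
This is an algebra norm, and $|F|_\rho\le\sum_k|\hat F(k)|e^{\rho|k|}$. Choose $\rho=T^{1/2}/\mu$. By (13) with $\lambda=1/\mu$,
$$
|X|_{4\rho}\le CNe^{4C_0S}.
$$
Split the Taylor series at $q_0=2(4C_0+1)S$, and use $q4^{-q}\le e^{-q/2}$ for the tail. This gives
$$
|\partial_xX|_\rho\le\frac{q_0}\rho|X|_\rho+\frac{e^{-q_0/2}}\rho|X|_{4\rho}
\le CT^{1/2}N|X|_\rho+o(1).\tag{16}
$$
The coefficients satisfy
$$
|a_x|_\rho+|u_x|_\rho\le C,\qquad|a-a_0|_\rho=o(1),\qquad
|u|_\rho\le C(T^{2n+1}+\rho)=o(1/\mu),
$$
where the last bound uses Lemma 6. Inserting these bounds, (14) and (16) into (15), we obtain
$$
|\partial_tX-\mu\mathsf MX|_\rho\le o(\mu)|X|_\rho+o(1).\tag{17}
$$

**Step 4: growth.** Write $X=X_+w+X_-w'$ and put $\Delta=|X_+|_\rho-|X_-|_\rho$. This is a Lipschitz function of $t$, with $\Delta(0)=1$. By (17), almost everywhere,
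$$
\Delta'\ge(5\gamma-o(1))\mu\big(|X_+|_\rho+|X_-|_\rho\big)-o(1)\ge\tfrac92\gamma\mu\Delta-1.
$$
Hence $\Delta(t)\ge e^{4\gamma\mu t}$, and so
$$
e^{4\gamma S}\le C\mu\sum_k|\widehat V(T,k)|e^{\rho|k-N|}.
$$
By (13) with $\lambda=1$, the terms with $|k-N|>16C_0NT$ have bounded sum. For the other terms, $\rho|k-N|\le16C_0T^{1/2}S=o(S)$. The Cauchy–Schwarz inequality and $\log N=o(S)$ now give
$$
e^{4\gamma S}\le e^{o(S)}\big(1+\|V(T)\|_0\big).
$$
Thus $\|V(T)\|_0\ge e^{3\gamma S}$. Either $W=\operatorname{Re}V(0)$ or $W=\operatorname{Im}V(0)$ has the required property. ∎

### 5.4 Nonlinear growth

Take $W$ from Proposition 7 and the corresponding real $V_j$ from Lemma 5. Define
$$
y_j(t)=\big(\|V_j(t)\|_0^2+e^{-2jN}\big)^{1/2}.
$$
By (12), $|\widehat V_j(k)|\le e^{-|k|}$ for $|k|\ge5jN$. Put $\lambda_N=(\log2)/(5N)$. Splitting sums at $|k|=5jN$ gives, for $0\le s\le1$,
$$
\|V_j\|_s\le C(jN)^sy_j,\qquad
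\sum_k|k|^s|\widehat V_j(k)|\le C(jN)^{s+1/2}y_j,\qquad
\|V_j\|_{1,\lambda_N,0}\le C2^jy_j.\tag{18}
$$

Apply Lemma 4 to (11) with $\varphi=0$ and $\lambda=0$. Estimate each forcing term by (5) and (18), placing the factor with the smaller index in $\ell^1$. We obtain
$$
y_j'\le C_1\mu\sqrt j\,y_j+C_1\mu^3j\sum_{1\le p\le j/2}\sqrt p\;y_p\,y_{j-p},\tag{19}
$$
with $C_1$ independent of $j$ and $N$.

**Step 1: finitely many coefficients control all the others.** Fix an integer $J\ge(2C_1/\gamma)^2$, independent of $N$. Put
$$
\delta=\frac{\gamma}{48C_1N},\qquad
A=\max_{1\le j\le J}\ \max_{0\le t\le T}\ e^{-\gamma\mu t}\Big(\frac{j^2y_j(t)}\delta\Big)^{1/j}.
$$
Let the maximum be attained at $(j_*,t_*)$. Proposition 7 gives $A\ge e^{\gamma S}/\delta\ge1$. We claim that
$$
y_j(t)\le\delta j^{-2}A^je^{\gamma\mu jt}\qquad\text{for all }j\ge1,\ 0\le t\le T.\tag{20}
$$

For $j\le J$, this is the definition of $A$. Let $j>J$, and assume (20) for all smaller indices. We have $C_1\sqrt j\le\gamma j/2$ and
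$$
\sum_{1\le p\le j/2}p^{-3/2}(j-p)^{-2}\le12j^{-2}.
$$
Thus (19) implies
$$
y_j'\le\tfrac12\gamma\mu j\,y_j+12C_1\mu^3j^{-1}\delta^2A^je^{\gamma\mu jt}.
$$
Since $y_j(0)=e^{-jN}$, integration gives
$$
y_j(t)\le e^{-jN}e^{\gamma\mu jt/2}+\frac{24C_1N\delta}\gamma\,\delta j^{-2}A^je^{\gamma\mu jt}.
$$
The fraction equals $\frac12$. For large $N$, we also have $j^2e^{-jN}\le\delta/2$ for all $j\ge1$. This proves (20).

**Step 2: exact solutions.** Put $z_*=A^{-1}e^{-\gamma\mu t_*}$, so that $z_*\le\delta e^{-\gamma S}$. Then
$$
z_*^jy_j(t)\le\delta j^{-2}e^{-\gamma\mu j(t_*-t)}\quad(0\le t\le t_*),
\qquad z_*^{j_*}y_{j_*}(t_*)=\delta j_*^{-2}.\tag{21}
$$
For $\zeta\in[-\frac12,\frac12]$, define
$$
U_\zeta=U+\sum_{j\ge1}(\zeta z_*)^jV_j.
$$
By (18) and (21), the series converges absolutely in $\|\cdot\|_{1,\lambda_N,0}$, uniformly on $[0,t_*]$. It therefore converges in every $\mathcal H^s$. By (6) and (11), $U_\zeta$ is a real solution of (3), analytic in $x$, with data $U_0+\zeta z_*W$.

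For every fixed $\lambda>0$, our choice of $n$ gives
$$
\|U_\zeta(0)-U_0\|_{\sigma,\lambda,0}\le\exp\big(\lambda N^{1/\sigma}-\gamma N^{1/2-1/n}\big)\to0.\tag{22}
$$

**Step 3: the maximizing coefficient has a large high-frequency part.** Let $j=j_*$. Take $\kappa\in(0,1)$ and $N\ge1/\kappa$, and set $\varphi(k)=-|k|/(\kappa N)$. With constants independent of $\kappa$,
$$
\Big(|k|^{1/2}+\frac{|k|}{\kappa N}\Big)e^{2\varphi(k)}\le C(\kappa N)^{1/2},\qquad
\|Q(V,V')\|_{\varphi,0}\le C(\kappa N)^{3/2}\|V\|_0\|V'\|_0.
$$
The second bound follows from (5) and the Cauchy–Schwarz inequality.

By Lemma 4, (11) and (21), for $t\le t_*$,
$$
\frac d{dt}\Big(z_*^{2j}\|V_j\|_{\varphi,0}^2\Big)
\le C\big((\kappa N)^{1/2}\delta^2+(\kappa N)^{3/2}\delta^3\big)e^{-2\gamma\mu(t_*-t)}.
$$
Since $N\delta$ is constant, integration yields
$$
z_*^{2j}\|V_j(t_*)\|_{\varphi,0}^2\le z_*^2+C\kappa^{1/2}\delta^2.
$$
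On the other hand, the equality in (21) gives
$$
z_*^{2j}\|V_j(t_*)\|_0^2\ge\delta^2J^{-4}-z_*^2.
$$

Let $P$ be the projection onto $|k|>\kappa N$. Recall that $z_*=o(\delta)$, and note that $e^{\varphi(k)}\ge e^{-1}$ for $|k|\le\kappa N$. We can therefore fix $\kappa$, independent of $N$, so that for all large $N$
$$
z_*^{j_*}\|PV_{j_*}(t_*)\|_0\ge\frac{\delta}{2J^2}.\tag{23}
$$

**Step 4: choice of $\zeta$.** Let $Y=PV_{j_*}(t_*)/\|PV_{j_*}(t_*)\|_0$, and consider the power series
$$
\Gamma(\zeta)=\delta^{-1}\big\langle U_\zeta(t_*)-U(t_*),Y\big\rangle_0.
$$
By (21), all its coefficients have modulus at most $1$. By (23), one of the coefficients of $\zeta,\dots,\zeta^J$ has modulus at least $1/(2J^2)$.

The set of power series with these two properties is compact in $C([-\frac12,\frac12])$, and it does not contain the zero function. Hence there is $c(J)>0$ such that $|\Gamma(\zeta_N)|\ge c(J)$ for some $\zeta_N\in[-\frac12,\frac12]$.

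Set $U^N=U_{\zeta_N}$ and $t_N=t_*\le N^{-1/n}$. Since $Y$ is supported in $|k|>\kappa N$, for every $s\ge0$ we have
$$
\|U^N(t_N)-U(t_N)\|_s\ge c(J)\,\delta\,(\kappa N)^s=c_sN^{s-1}.
$$
Together with (22), this proves (a).

For (b), let $p\ge1$ and apply (a) with $\sigma_p=2+1/p$. First choose $U_0$ so small that $\|U_0\|_{\sigma_p,p,0}\le1/p$. Then choose $N$ so large that
$$
t_N\le1/p,\qquad\|U^N(0)\|_{\sigma_p,p,0}\le2/p,\qquad\|U^N(t_N)\|_{1+1/p}\ge p.
$$
Let $U^{(p)}$ be this solution and $t_p$ this time. The norms are monotone in $\sigma$, $\lambda$ and $s$, so (b) follows. ∎
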